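\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{The Sharp Lower Bound for Minimal Residual Polynomials on Subsets of a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a compact set $S\subset\C$ with $0\notin S$, write $L_n(S)$ for the least supremum norm on $S$ of a polynomial of degree at most $n$ that equals one at the origin, and put $\kappa:=\lim_{n\to\infty}L_n(S)^{1/n}$. Schiefermayr proved that $L_n(S)\geq2\kappa^n/(1+\kappa^{2n})$ for real $S$. We treat compact subsets of an arbitrary straight line, for which this bound can fail, and prove that $L_n(S)\geq2\kappa^n/(1+\kappa^2)$. This is best possible for every $n$ and every $\kappa$. For $n\geq2$, equality holds precisely for the segments whose endpoints have the same modulus. Both bounds are special cases of one inequality for the values of a polynomial at two mirror points. In particular, we obtain the sharp form of the Bernstein--Walsh lemma for real sets, complex polynomials and complex arguments.
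\end{abstract}

\noindent\emph{Mathematics Subject Classification (2020):} 41A17, 30C10, 41A29, 65F10

\noindent\emph{Keywords:} Bernstein--Walsh lemma, Green's function, Inverse polynomial image, Minimal residual polynomial, Minimum deviation, Pentablock

\section{Introduction}

Denote by $\P_n$ the complex polynomials of degree at most $n$ and by $\|\cdot\|_S$ the supremum norm on a compact set $S\subset\C$. Suppose that $S$ has positive logarithmic capacity and that $0$ lies in the unbounded component of $\C\setminus S$. Exactly one polynomial, the \emph{minimal residual polynomial}, attains the \emph{minimum deviation}
\[
L_n(S):=\min\bigl\{\|P\|_S:P\in\P_n,\ P(0)=1\bigr\}.
\]
If $g_S$ is the Green's function of that component with pole at infinity, then
\begin{equation}\label{kappa}
\kappa=\kappa(S):=\lim_{n\to\infty}L_n(S)^{1/n}=\exp(-g_S(0)),
\end{equation}
see \cite[Sec.\,2]{CSZ}. These quantities govern the convergence of Krylov subspace methods for matrices with spectrum in $S$, see the surveys \cite{DTT} and \cite{Kuijlaars}. For a Hermitian matrix, $S$ is real. For a Hermitian matrix plus a complex multiple of the identity, $S$ lies on a line that usually misses the origin.

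The Bernstein--Walsh lemma gives $L_n(S)\geq\kappa^n$. For finite unions of real intervals, Schiefermayr\,\cite{Sch} improved this to
\begin{equation}\label{Sch}
L_n(S)\geq\frac{2\kappa^n}{1+\kappa^{2n}}
\end{equation}
and showed that equality characterizes the inverse images of $[-1,1]$ under polynomials of degree $n$. Christiansen, Simon and Zinchenko\,\cite{CSZ} stated \eqref{Sch} for general compact real sets and added upper bounds and asymptotics; see Dukes and Zinchenko\,\cite{DZ} for recent developments. Eichinger, Luki\'c and Young\,\cite{ELY} extended the corresponding refinement of the Bernstein--Walsh lemma to real rational functions. All these results rest on the fact that the extremal function is real.

This is no longer so when $S$ lies on a line that misses the origin or, equivalently, when a real set is combined with a non-real point of normalization. Here the results known to us concern a single interval. Frappier and Rahman\,\cite{FR} showed that a polynomial $P\in\P_n$ with $\|P\|_{[-1,1]}\leq1$ is at most $\frac12R^n+O(R^{n-2})$ on the ellipse with foci $\pm1$ and sum of semi-axes $R$. Freund and Ruscheweyh\,\cite{FreundRuscheweyh} solved the extremal problem for $[-1,1]$ at purely imaginary points, see also Bos, Levenberg and Ortega-Cerd\`a\,\cite{BLO}. Their solution shows that \eqref{Sch} can fail for every $n\geq2$. Yuditskii\,\cite{Yuditskii} treated an arbitrary complex point, and weighted asymptotics for a circular arc are given in \cite{CERZ}. For general subsets of a line, we know of no earlier bound better than $\kappa^n$.

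We prove that every compact subset $S$ of a line satisfies
\begin{equation}\label{LB0}
L_n(S)\geq\max\Bigl\{\frac{2\kappa^n}{1+\kappa^2},\ \frac{2\kappa^n}{1+\kappa^{2n}}\,\sin\frac{\vartheta}{2}\Bigr\},
\end{equation}
where $\vartheta$ is the largest angle under which a gap of $S$ is seen from the origin. If the line passes through the origin, then $\vartheta=\pi$ and \eqref{LB0} is \eqref{Sch}. The first term is the optimal bound in terms of $n$ and $\kappa$, and we find all cases of equality for $n\geq2$. For $[-1,1]$, it says that the sharp bound on the above ellipse is $\frac12(R^n+R^{n-2})$. The first term and \eqref{Sch} are the two ends of one family of inequalities, given in Theorem\,\ref{Thm-TwoPoint}. Instead of the alternation theorem, the proof uses the maximum principle and a family of rational functions that Agler, Lykova and Young\,\cite{ALY} introduced in their study of the pentablock.

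Section\,2 contains this family of inequalities and the analysis of equality. In Section\,3 we prove \eqref{LB0} and state the resulting form of the Bernstein--Walsh lemma.

\section{Growth of Complex Polynomials Bounded on a Real Set}

Throughout, $K\subset\R$ is a compact set of positive capacity, $\Omega:=\C\setminus K$ and $g:=g_K$. The set $\Omega$ is connected and dense in $\C$. The function $g$ is positive and harmonic in $\Omega$, it satisfies $g(\bar z)=g(z)$, and $g(z)-\log|z|$ is harmonic at infinity. On any disc in $\Omega$ we may write $g=\Re G$ with $G$ analytic.

We use the maximum principle in the following form: \emph{if $u$ is subharmonic in $\Omega$, bounded above near infinity, and has upper limit at most $0$ at every point of $K$, then $u\leq0$.} This follows by considering $u-\varepsilon g$ and letting $\varepsilon\downarrow0$.

If $p$ and $q$ are polynomials, then the largest modulus of a root $u$ of $u^2-2p(z)u+q(z)$ is a continuous function of $z$. Being the spectral radius of the companion matrix, it has a logarithm that is subharmonic or identically $-\infty$, see \cite[Sec.\,6.4]{Ransford}. Let $J(b)$ denote the largest modulus of a root of $u^2-2bu+1$. Then $J(b)=1$ if and only if $b\in[-1,1]$. For $R>1$, the set $\{J=R\}$ is the ellipse $\{\frac12(\mu+\mu^{-1}):|\mu|=R\}$, and $J<R$ in its interior.

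The first lemma is the known estimate for real polynomials. It goes back to Duffin and Schaeffer\,\cite{DS} for an interval; for general sets see \cite{Sch} and \cite{ELY}.

\begin{lemma}\label{Lemma-Real}
If $f\in\P_k$ has real coefficients and $\|f\|_K\leq1$, then $J(f(z))\leq e^{kg(z)}$ for all $z\in\Omega$.
\end{lemma}
\begin{proof}
Apply the maximum principle to $\log J(f)-kg$.
\end{proof}

We also need the solution of an elementary minimum problem, which is contained in \cite[Prop.\,4.2 and Thm.\,5.3]{ALY}.

\begin{lemma}[Agler, Lykova and Young\,\cite{ALY}]\label{Lemma-ALY}
If $|\lambda_1|,|\lambda_2|\leq1$, then
\[
\inf_{|w|<1}\frac{|1-\lambda_1w|\,|1-\lambda_2w|}{1-|w|^2}
=\tfrac12|1-\lambda_1\bar\lambda_2|+\tfrac12\sqrt{(1-|\lambda_1|^2)(1-|\lambda_2|^2)}.
\]
If $|\lambda_1|,|\lambda_2|<1$, then the infimum is attained at exactly one point $w$, and this point satisfies
\begin{equation}\label{Minimizer}
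\lambda_1+\lambda_2=\frac{2(\bar w+w\lambda_1\lambda_2)}{1+|w|^2}.
\end{equation}
\end{lemma}

In the rest of this section, $0\leq k<n$ are integers, $m:=n-k$, and
\begin{equation}\label{Class}
P=A+iB,\qquad A\in\P_n\text{ and }B\in\P_k\text{ real},\qquad\|P\|_K\leq1.
\end{equation}
After multiplication by a unimodular constant, \emph{every} $P\in\P_n$ with $\|P\|_K\leq1$ has this form with $k=n-1$. Let $H(z)$ be the largest modulus of a root $h$ of
\begin{equation}\label{Quadratic}
h^2-2A(z)h+1-B(z)^2=0.
\end{equation}
On $K$ we have $A^2+B^2\leq1$, so the roots are complex conjugates and
\begin{equation}\label{H-K}
H(x)=\sqrt{1-B(x)^2},\qquad x\in K.
\end{equation}
The next lemma is the main step.

\begin{lemma}\label{Lemma-Key}
Let $z\in\Omega$, $0\leq r<1$ and $|\xi|=re^{-kg(z)}$. Then
\begin{equation}\label{Key}
H(z)\leq e^{ng(z)}\,\frac{|1-2B(z)\xi+\xi^2|}{1-r^2}.
\end{equation}
\end{lemma}
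\begin{proof}
If $u_1,u_2$ are the roots of $u^2-2B(z)u+1$, then Lemma\,\ref{Lemma-Real} gives
\begin{equation}\label{Denominator}
|1-2B(z)\xi+\xi^2|=|1-u_1\xi|\,|1-u_2\xi|\geq(1-r)^2.
\end{equation}
Fix $r$ and define the continuous function
\[
U(z):=\max_{|\xi|=re^{-kg(z)}}\frac{(1-r^2)H(z)e^{-ng(z)}}{|1-2B(z)\xi+\xi^2|},\qquad z\in\Omega.
\]
On a disc in $\Omega$, substitute $\xi=we^{-kG(z)}$ with $|w|=r$. For each fixed $w$, the logarithm of the quotient is subharmonic in $z$, because the denominator is the modulus of a zero-free analytic function. Hence $\log U$ is subharmonic in $\Omega$, unless $H\equiv0$, in which case there is nothing to prove. By \eqref{Denominator} and $H(z)=O(|z|^n)$, the function $U$ is bounded near infinity.

Now let $x\in K$ and write $B(x)=\cos\theta$, so that $H(x)=|\sin\theta|$ by \eqref{H-K}. For $|\xi|\leq r$,
\[
|1-2\xi\cos\theta+\xi^2|=\bigl|(e^{i\theta}-\xi)(1-e^{-i\theta}\bar\xi)\bigr|
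\geq(1-|\xi|^2)|\sin\theta|\geq(1-r^2)H(x),
\]
since the product has imaginary part $(1-|\xi|^2)\sin\theta$. The left-hand side does not vanish, and $g>0$, so $\limsup_{z\to x}U(z)\leq1$. The maximum principle gives $U\leq1$.
\end{proof}

We now turn \eqref{Key} into a bound for the spectral norm of a matrix. Matrices of this type also occur in \cite[Sec.\,2]{ALY}.

\begin{lemma}\label{Lemma-Matrix}
Let $z\in\Omega$ and put $a:=A(z)$, $b:=B(z)$, $\gamma:=g(z)$. There are a number $\tau\in[0,m\gamma]$ and a matrix
\[
N=\begin{pmatrix}N_{11}&b\\-b&N_{22}\end{pmatrix}
\]
such that
\[
\det N=1,\qquad\|N\|\leq e^{k\gamma},\qquad 2a=e^{\tau}N_{11}+e^{-\tau}N_{22}.
\]
If $\tau=m\gamma$, then the roots of \eqref{Quadratic} have different moduli, and $H(z)$ is the infimum of the right-hand side of \eqref{Key} over $r$ and $\xi$.
\end{lemma}
\begin{proof}
Let $u_1,u_2$ be the roots of $u^2-2bu+1$ and $\lambda_j:=u_je^{-k\gamma}$. Then $|\lambda_j|\leq1$ by Lemma\,\ref{Lemma-Real}. Put
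\[
X:=|1-\lambda_1\bar\lambda_2|,\qquad Y:=\sqrt{(1-|\lambda_1|^2)(1-|\lambda_2|^2)},\qquad
\rho_\pm:=\tfrac12e^{k\gamma}(X\pm Y).
\]
From $X^2-Y^2=|\lambda_1-\lambda_2|^2$ and $X^2+Y^2=2+2|\lambda_1\lambda_2|^2-|\lambda_1+\lambda_2|^2$ we get
\begin{equation}\label{rho}
\rho_+\rho_-=|1-b^2|,\qquad\rho_+^2+\rho_-^2=2\cosh(2k\gamma)-2|b|^2.
\end{equation}
By Lemma\,\ref{Lemma-ALY} with $\xi=we^{-k\gamma}$, the infimum of the right-hand side of \eqref{Key} is $e^{m\gamma}\rho_+$. Hence $H(z)\leq e^{m\gamma}\rho_+$.

Let $h,\tilde h$ be the roots of \eqref{Quadratic}, with $|h|=H(z)$. If $|h|\leq\rho_+$, put $\tau:=0$. Otherwise $\rho_+>0$, and we put $\tau:=\log(|h|/\rho_+)\in(0,m\gamma]$. Define $N_{11}:=e^{-\tau}h$ and $N_{22}:=e^{\tau}\tilde h$. Since $h+\tilde h=2a$ and $h\tilde h=1-b^2$, the two asserted identities hold. In both cases, $|N_{11}|$ and $|N_{22}|$ are at most $\rho_+$ and have product $\rho_+\rho_-$. Therefore $|N_{11}|^2+|N_{22}|^2\leq\rho_+^2+\rho_-^2$. By \eqref{rho}, the squared Frobenius norm of $N$ is at most $2\cosh(2k\gamma)$. The singular values of $N$ have product $1$, so $\|N\|\leq e^{k\gamma}$.

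If $\tau=m\gamma$, we are in the second case, and $|h|=e^{m\gamma}\rho_+>e^{-m\gamma}\rho_-=|\tilde h|$.
\end{proof}

\begin{theorem}\label{Thm-TwoPoint}
Let $P$ satisfy \eqref{Class}, let $z\in\Omega$ and $\gamma:=g(z)$. Then, for every $s\in[0,1]$,
\begin{multline}\label{TwoPoint}
\frac{1+s}{2}\,|P(z)|+\frac{1-s}{2}\,|P(\bar z)|\\
\leq\cosh(m\gamma)\cosh(k\gamma)+\sqrt{\sinh^2(m\gamma)+s^2}\;\sinh(k\gamma).
\end{multline}
In particular, the choices $s=0$ and $s=1$ give
\begin{align}
|P(z)|+|P(\bar z)|&\leq2\cosh(n\gamma),\label{s0}\\
|P(z)|&\leq e^{k\gamma}\cosh(m\gamma).\label{s1}
\end{align}
\end{theorem}
\begin{proof}
With the notation of Lemma\,\ref{Lemma-Matrix}, we have $|P(z)|=|a+ib|$ and $|P(\bar z)|=|a-ib|$. For a suitable $\epsilon$ with $|\epsilon|=1$, the left-hand side of \eqref{TwoPoint} equals
\[
\Bigl|\frac{1+s}{2}(a+ib)+\epsilon\,\frac{1-s}{2}(a-ib)\Bigr|=|pa+iqb|=|\tr(MN)|,
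\]
where
\[
p:=\frac{1+s}{2}+\epsilon\,\frac{1-s}{2},\qquad q:=\frac{1+s}{2}-\epsilon\,\frac{1-s}{2},\qquad
M:=\frac12\begin{pmatrix}pe^{\tau}&-iq\\ iq&pe^{-\tau}\end{pmatrix}.
\]
Note that $|p|\leq1$, $|p|^2+|q|^2=1+s^2$ and $|p^2-q^2|=1-s^2$. So the singular values $\sigma_1\geq\sigma_2$ of $M$ satisfy
\[
\sigma_1\sigma_2=\frac{1-s^2}{4},\qquad
\sigma_1^2+\sigma_2^2=\frac{|p|^2\cosh(2\tau)+|q|^2}{2}\leq\sinh^2\tau+\frac{1+s^2}{2}.
\]
It follows that $\sigma_1+\sigma_2\leq\cosh\tau$ and $\sigma_1-\sigma_2\leq\sqrt{\sinh^2\tau+s^2}$. The singular values of $N$ are $e^{\pm\eta}$ with $0\leq\eta\leq k\gamma$. By von Neumann's trace inequality \cite{Mirsky},
\[
|\tr(MN)|\leq\sigma_1e^{\eta}+\sigma_2e^{-\eta}=(\sigma_1+\sigma_2)\cosh\eta+(\sigma_1-\sigma_2)\sinh\eta.
\]
Since $\tau\leq m\gamma$ and $\eta\leq k\gamma$, this proves \eqref{TwoPoint}.
\end{proof}

Inequality \eqref{s0} can also be read off from Lemma\,\ref{Lemma-Real}; the new information lies in the range $s>0$. As with \eqref{Sch}, equality in \eqref{s1} leads to inverse polynomial images. For $m=1$, the extremal polynomials \eqref{Extremal} below are those of Freund and Ruscheweyh\,\cite{FreundRuscheweyh}, in the form given in \cite{BLO}.

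\begin{theorem}\label{Thm-Equality}
Let $1\leq k<n$ and $z_0\in\Omega$. Equality holds in \eqref{s1} at $z_0$ for some $P$ satisfying \eqref{Class} if and only if there are polynomials $Q$ of degree $m$ and $T$ of degree $k$ such that
\[
K=Q^{-1}([-1,1])=T^{-1}([-1,1])\qquad\text{and}\qquad\Re Q(z_0)=0.
\]
Here the inverse images are taken in $\C$.
\end{theorem}
\begin{proof}
We begin with some identities. For $0\leq r<1$ and $E,F\in\C\setminus\{0\}$, put
\begin{equation}\label{Param}
h=E\,\frac{F-r^2F^{-1}}{1+r^2},\qquad\tilde h=E^{-1}\,\frac{F^{-1}-r^2F}{1+r^2},\qquad b=\frac{r(F+F^{-1})}{1+r^2}.
\end{equation}
Then $h\tilde h=1-b^2$ and
\begin{equation}\label{Pi}
\frac{h+\tilde h}{2}+ib=\frac{F(E+ir)^2+F^{-1}(1+irE)^2}{2(1+r^2)E}=:\Pi_r(E,F).
\end{equation}
Since $|E+ir|^2+|1+irE|^2=(1+r^2)(1+|E|^2)$, we have
\begin{equation}\label{Pi-Bound}
|\Pi_r(E,F)|\leq\tfrac12|F|\bigl(|E|+|E|^{-1}\bigr)\qquad\text{for }|F|>1,
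\end{equation}
with equality if and only if $1+irE=0$. Write $\gamma:=g(z_0)$.

\emph{Sufficiency.} The polynomials $Q$ and $T$ are real, because they take real values on the infinite real set $K$. All zeros of $Q^2-1$ and $T^2-1$ are real, and on the real line each of these polynomials is nonpositive exactly on $K$. So they have the same zeros of odd order, and $(Q^2-1)(T^2-1)=W^2$ with a real polynomial $W$ of degree $n$.

Define analytic functions $E,F$ in $\Omega$ by
\[
2Q=E+E^{-1},\qquad 2T=F+F^{-1},\qquad|E|,|F|>1.
\]
Then $|E|=e^{mg}$ and $|F|=e^{kg}$, since $\frac1m\log J(Q)$ and $\frac1k\log J(T)$ have the defining properties of the Green's function. Choose the sign of $W$ so that $4W=(E-E^{-1})(F-F^{-1})$ in $\Omega$. For $0\leq r<1$, the polynomial
\begin{equation}\label{Extremal}
P:=\frac{1-r^2}{1+r^2}\,QT+W+\frac{2ir}{1+r^2}\,T
\end{equation}
equals $\Pi_r(E,F)$ in $\Omega$. Letting $z$ tend to $K$ in \eqref{Pi-Bound} gives $\|P\|_K\leq1$, so $P$ satisfies \eqref{Class}. Replacing $Q$ by $-Q$ if necessary, we may assume that $E(z_0)=ie^{m\gamma}$. For $r=e^{-m\gamma}$, equality then holds in \eqref{Pi-Bound} at $z_0$, and hence in \eqref{s1}.

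\emph{Necessity.} Suppose that $|P(z_0)|=e^{k\gamma}\cosh(m\gamma)$. We proceed in three steps.

1. Apply Lemma\,\ref{Lemma-Matrix} at $z_0$, and let $v$ be the column vector with entries $e^{\tau/2}$ and $ie^{-\tau/2}$. Then
\[
|P(z_0)|=\tfrac12|v^*Nv|\leq\|N\|\cosh\tau\leq e^{k\gamma}\cosh(m\gamma).
\]
Hence $\tau=m\gamma$ and $Nv=\lambda v$ with $|\lambda|=e^{k\gamma}$. The last equation says that $N_{11}=\lambda-ibe^{-\tau}$ and $N_{22}=\lambda-ibe^{\tau}$, where $b=B(z_0)$. So $\det N=1$ yields
\[
B(z_0)=\frac{\mu+\mu^{-1}}{2\cosh(m\gamma)},\qquad\mu:=-i\lambda.
\]
Thus $B(z_0)\neq0$ and $J(B(z_0))<e^{k\gamma}$.

2. Choose a disc $D\subset\Omega$ about $z_0$ in which $J(B)<e^{kg}$ and in which the roots of \eqref{Quadratic} have different moduli. For $z\in D$ and $|w|<1$, put
\[
\Psi(z,w):=\frac{|1-2B(z)e^{-kG(z)}w+e^{-2kG(z)}w^2|}{1-|w|^2}.
\]
By Lemma\,\ref{Lemma-Key}, $He^{-ng}\leq\Psi(\,\cdot\,,w)$ for every $w$. By Lemmas\,\ref{Lemma-ALY} and \ref{Lemma-Matrix}, equality holds at $z_0$ for some $w=w_0$. The subharmonic function $\log H-ng-\log\Psi(\,\cdot\,,w_0)$ then attains its maximum $0$ at $z_0$, so it vanishes in $D$. Consequently $w_0$ minimizes $\Psi(z,\,\cdot\,)$ for \emph{every} $z\in D$, and \eqref{Minimizer} gives
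\[
B=\frac{\bar w_0e^{kG}+w_0e^{-kG}}{1+|w_0|^2}\qquad\text{in }D.
\]
Here $r:=|w_0|>0$, since $B(z_0)\neq0$. With $F:=\bar w_0e^{kG}/r$ and the real polynomial $T:=(1+r^2)B/(2r)$, we obtain
\[
2T=F+F^{-1},\qquad H=e^{ng}\,\Psi(\,\cdot\,,w_0)=e^{mg}\,\frac{|F-r^2F^{-1}|}{1+r^2}.
\]
The larger root of \eqref{Quadratic} is analytic in $D$. It is therefore the function $h$ in \eqref{Param}, with $E$ analytic and $|E|=e^{mg}$. The other root is $\tilde h$, and $P=\Pi_r(E,F)$ by \eqref{Pi}. Equality in \eqref{Pi-Bound} at $z_0$ forces $E(z_0)=i/r$.

3. The functions $E$ and $F$ are unimodular multiples of $e^{mG}$ and $e^{kG}$. So they can be continued along every path in $\Omega$, with moduli $e^{mg}$ and $e^{kg}$, and the identities $2T=F+F^{-1}$, $2A=h+\tilde h$ and $1-B^2=h\tilde h$ persist. Since
\[
|F-r^2F^{-1}|^2-|F^{-1}-r^2F|^2=(1-r^4)\bigl(|F|^2-|F|^{-2}\bigr)>0,
\]
we have $|h|>|E|^2|\tilde h|$. Thus $F$ and $h$ are everywhere the strictly larger roots of quadratic equations whose coefficients are real polynomials. It follows that $F$, $h$ and hence $E$ are single-valued in $\Omega$ and commute with complex conjugation.

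From $J(T)=e^{kg}$ in $\Omega$ we see that $T$ has degree $k$ and $T^{-1}([-1,1])\subset K$. Moreover, in $\Omega$,
\[
H^2\geq J(T)^{2m/k}\,|1-B^2|\qquad\text{and}\qquad H\geq\frac{1-r^2}{1+r^2}.
\]
By continuity, both inequalities hold on $K$, where \eqref{H-K} forces $J(T)=1$. So $K=T^{-1}([-1,1])$, and $g$ tends to $0$ at every point of $K$.

Finally, put $Q:=\frac12(E+E^{-1})$. This function commutes with conjugation, and $\Im Q$ tends to $0$ on $K$ because $|E|$ tends to $1$. By the reflection principle, $Q$ extends to an entire function. As $J(Q)=e^{mg}$ in $\Omega$, it is a polynomial of degree $m$ with $Q^{-1}([-1,1])=K$. Since $E(z_0)=i/r$, we have $\Re Q(z_0)=0$.
\end{proof}

\section{Inequalities for the Minimum Deviation}

Let $S$ be a compact subset of a straight line $\Lambda\subset\C$. A \emph{gap} of $S$ is a component of $(\Lambda\cup\{\infty\})\setminus S$, so the two unbounded parts of $\Lambda\setminus S$ form a single gap. If $0\notin\Lambda$, let $\vartheta\in(0,\pi)$ be the largest angle under which a gap is seen from the origin; for the unbounded gap, the angles of its two parts are added. If $0\in\Lambda\setminus S$, put $\vartheta:=\pi$. We can now prove the main result.

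\begin{theorem}\label{Thm-LB}
Let $n\in\N$, and let $S$ be a compact subset of positive capacity of a straight line, with $0\notin S$ and $\kappa=\kappa(S)$. Then
\begin{equation}\label{LB1}
L_n(S)\geq\frac{2\kappa^n}{1+\kappa^2}
\end{equation}
and
\begin{equation}\label{LB2}
L_n(S)\geq\frac{2\kappa^n}{1+\kappa^{2n}}\,\sin\frac{\vartheta}{2}.
\end{equation}
For $n\geq2$, equality holds in \eqref{LB1} if and only if $S$ is a segment whose endpoints have the same modulus. For every $n\in\N$ and every $\kappa\in(0,1)$, there is a set $S$ with equality in \eqref{LB1}.
\end{theorem}
\begin{proof}
Choose an affine map $z\mapsto\alpha z+z_0$ that takes the line onto $\R$ and has $\Im z_0\geq0$. Let $K$ be the image of $S$, and put $\gamma:=g(z_0)$. Then $\kappa=e^{-\gamma}$ by \eqref{kappa}, and
\[
\frac{1}{L_n(S)}=\max\bigl\{|P(z_0)|:P\in\P_n,\ \|P\|_K\leq1\bigr\}.
\]
Let $P$ attain this maximum. After multiplication by a unimodular constant, $P$ satisfies \eqref{Class} with $k=n-1$ and $m=1$. By \eqref{s1},
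\[
\frac{1}{L_n(S)}\leq e^{(n-1)\gamma}\cosh\gamma=\frac{1+\kappa^2}{2\kappa^n},
\]
which is \eqref{LB1}.

Let $n\geq2$. By Theorem\,\ref{Thm-Equality} with $m=1$, equality implies that $K$ is an interval with midpoint $\Re z_0$. Conversely, in this situation Theorem\,\ref{Thm-Equality} applies with a linear polynomial $Q$ and $T=T_{n-1}\circ Q$, where $T_{n-1}$ is the Chebyshev polynomial of the first kind. The condition on $K$ and $z_0$ means that $S$ is a segment whose endpoints are equidistant from $0$. Every $\gamma>0$ occurs, namely for $K=[-1,1]$ and $z_0=i\sinh\gamma$. For $n=1$, equality holds for $K=[-1,1]$, $z_0=\cosh\gamma$ and $P(z)=z$.

It remains to prove \eqref{LB2}. If $z_0$ is real, this is \eqref{s0}. So let $\Im z_0>0$, let $\Gamma$ be a gap of $K$ seen from $z_0$ under the angle $\vartheta$, and put $D:=\Gamma\cup(\C\setminus\R)$. Call a function on $D$ \emph{symmetric} if it commutes with complex conjugation. Take an automorphism of the upper half-plane that maps $\Gamma$ onto $(0,\infty)$, followed by the square root. This is a symmetric conformal map of $D$ onto the right half-plane. By the invariance of harmonic measure, it sends $z_0$ to a point of argument $(\pi-\vartheta)/2$.

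Let $\Phi$ be symmetric and analytic in $D$ with $\Re\Phi\geq0$. Either $\Phi\equiv0$, or the Schwarz--Pick lemma at the points $z_0$ and $\bar z_0$ gives $|\arg\Phi(z_0)|\leq(\pi-\vartheta)/2$. In both cases,
\begin{equation}\label{Sector}
\Re\bigl(\omega^{\pm1}\Phi(z_0)\bigr)\geq0,\qquad\omega:=e^{i\vartheta/2}.
\end{equation}

As $D$ is simply connected and $g(\bar z)=g(z)$, there is a symmetric analytic function $w$ in $D$ with $|w|=e^{-ng}$. It has a zero of order $n$ at infinity if $\infty\in\Gamma$. For a real polynomial $f\in\P_n$ with $\|f\|_K\leq1$, consider the symmetric analytic function
\[
\Phi:=\frac{1-2fw+w^2}{1-w^2}=\frac{(1-u_1w)(1-u_2w)}{1-w^2},
\]
where $u_1,u_2$ are the roots of $u^2-2fu+1$. By Lemma\,\ref{Lemma-Real}, $|u_jw|\leq1$. Wherever $\Phi\neq0$, we have
\[
\frac{2}{\Phi}=\frac{1+u_1w}{1-u_1w}+\frac{1+u_2w}{1-u_2w},
\]
so $\Re\Phi\geq0$. Let $X$ and $Y$ be the values at $z_0$ of $(1+w^2)/(1-w^2)$ and $2w/(1-w^2)$. Then \eqref{Sector} reads
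\[
\Re\bigl(\omega^{\pm1}Yf(z_0)\bigr)\leq\Re\bigl(\omega^{\pm1}X\bigr).
\]
Apply this to $f(z)=\frac12\bigl(\epsilon P(z)+\overline{\epsilon P(\bar z)}\bigr)$ and maximize over $|\epsilon|=1$. With $p:=YP(z_0)$ and $q:=\overline{Y}P(\bar z_0)$, we obtain
\[
|\omega p+\bar\omega q|\leq2\Re(\omega X),\qquad|\bar\omega p+\omega q|\leq2\Re(\bar\omega X).
\]
Since $\omega(\omega p+\bar\omega q)-\bar\omega(\bar\omega p+\omega q)=2ip\sin\vartheta$, it follows that $|p|\sin\vartheta\leq2\cos(\vartheta/2)\Re X$. Hence
\[
|P(z_0)|\sin\frac{\vartheta}{2}\leq\frac{|X|}{|Y|}=\tfrac12\bigl|w(z_0)+w(z_0)^{-1}\bigr|\leq\cosh(n\gamma),
\]
and \eqref{LB2} is proved.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Take $k=n-1$ in Theorem\,\ref{Thm-TwoPoint}, so that \eqref{TwoPoint} applies to all $P\in\P_n$ with $\|P\|_K\leq1$. For $s=1$ it gives \eqref{LB1}, and for $s=0$ and real $z$ it gives \eqref{Sch}. It is therefore sharp at both ends, for all $n$ and $\gamma$.

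For even $n$, it is sharp for all $s$. To see this, take $K=[-1,1]$, $z=i\sinh\gamma$, and $P$ as in \eqref{Extremal} with $Q(x)=x$, $T=T_{n-1}$ and $r=\tan(\alpha/2)$, where $0\leq\alpha<\pi/2$. At the point $z$, we have $E=ie^{\gamma}$ and $F=\pm ie^{k\gamma}$, while $|P(z)|=|\Pi_r(E,F)|$ and $|P(\bar z)|=|\Pi_{-r}(E,F)|$. So the left-hand side of \eqref{TwoPoint} is
\[
\cosh\gamma\cosh(k\gamma)+(\cos\alpha\sinh\gamma+s\sin\alpha)\sinh(k\gamma),
\]
and $\tan\alpha=s/\sinh\gamma$ gives equality.
\item We do not claim that \eqref{TwoPoint} is sharp for odd $n\geq3$ and $0<s<1$, nor that the factor $\sin(\vartheta/2)$ in \eqref{LB2} is optimal for $\vartheta<\pi$.
\item Lines cannot be replaced by circles in Theorem\,\ref{Thm-LB}. If $S$ is a circle with centre $c$ and $0$ lies outside it, then the polynomial $(1-z/c)^n$ shows that $L_n(S)=\kappa^n$.
\end{enumerate}
\end{remark}

Written for an arbitrary point of normalization, \eqref{LB1} is the sharp Bernstein--Walsh lemma for real sets. We have not found it in the literature even for a single interval.

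\begin{corollary}\label{Cor-BW}
Let $K\subset\R$ be a compact set of positive capacity and let $n\in\N$. For every $P\in\P_n$ and every $z\in\C\setminus K$,
\[
|P(z)|\leq\tfrac12\bigl(e^{ng(z)}+e^{(n-2)g(z)}\bigr)\|P\|_K.
\]
For $n\geq2$, equality holds for some $P\not\equiv0$ if and only if $K$ is an interval with midpoint $\Re z$. In particular, on the ellipse with foci $\pm1$ and sum of semi-axes $R>1$,
\[
|P(z)|\leq\tfrac12\bigl(R^n+R^{n-2}\bigr)\|P\|_{[-1,1]},
\]
and this bound is attained for all $n$ and $R$.
\end{corollary}
\begin{proof}
Apply Theorem\,\ref{Thm-LB} to $S:=K-z$, for which $\kappa(S)=e^{-g(z)}$. For $K=[-1,1]$, the ellipse is the level curve $g=\log R$. The bound is attained at its imaginary points if $n\geq2$, and at its real points if $n=1$.
\end{proof}

\end{document}
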